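# A short proof that tensor products with quasi-standard C\*-algebras detect exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** McConnell proved that a quasi-standard C\*-algebra is exact if and only if its minimal tensor product with every quasi-standard C\*-algebra is quasi-standard. He proved the same for Hausdorff primitive ideal spaces, open Glimm maps and continuous $C_0(X)$-algebras. We give one short proof of all four statements. The separable unital algebra that detects non-exactness is built directly from the definition of exactness, using sequences in the Calkin algebra.

## 1. The theorem

Throughout, $\otimes$ and $\odot$ denote the minimal and algebraic tensor products, ideals are closed and two-sided, and $\hat{\mathbb N}=\mathbb N\cup\{\infty\}$ is the one-point compactification. A C\*-algebra $B$ is *exact* if the kernel of $C\otimes B\to (C/J)\otimes B$ is $J\otimes B$ for every ideal $J$ of every C\*-algebra $C$.

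The Hausdorff space $\operatorname{Glimm}A$ is obtained from $\operatorname{Prim}A$ by identifying points at which all bounded continuous functions agree. It carries the weak topology induced by those functions. Write $\rho_A:\operatorname{Prim}A\to\operatorname{Glimm}A$ for the canonical map. The *Glimm ideals* are the ideals whose hulls are the fibres of $\rho_A$.

An ideal $I$ is *primal* if, whenever a finite product of ideals is zero, one of the factors lies in $I$. Equivalently, any finitely many open sets that each meet $\operatorname{hull}I$ have a common point. The algebra $A$ is *quasi-standard* [2] if $\rho_A$ is open and every Glimm ideal is primal. This holds, in particular, if $\operatorname{Prim}A$ is Hausdorff.

**Theorem 1** (McConnell [12, Theorems 5.6 and 6.6, Corollary 5.7]). *Let $B$ be a C\*-algebra.*

**(a)** *If $B$ is quasi-standard, then $B$ is exact if and only if $A\otimes B$ is quasi-standard for every quasi-standard $A$.*

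**(b)** *If $\rho_B$ is open, then $B$ is exact if and only if $\rho_{A\otimes B}$ is open whenever $\rho_A$ is open.*

**(c)** *If $\operatorname{Prim}B$ is Hausdorff, then $B$ is exact if and only if $\operatorname{Prim}(A\otimes B)$ is Hausdorff whenever $\operatorname{Prim}A$ is Hausdorff.*

**(d)** *If $B$ is a continuous $C_0(Y)$-algebra (for example, $B$ is arbitrary and $Y$ is a point), then $B$ is exact if and only if $A\otimes B$ is a continuous $C_0(X\times Y)$-algebra for every $X$ and every continuous $C_0(X)$-algebra $A$.*

*In each part it suffices to test separable unital algebras $A$ with $\operatorname{Prim}A\cong\hat{\mathbb N}$, taking $X=\operatorname{Prim}A$ in (d).*

### Earlier work

Kirchberg and Wassermann [10] characterised exactness by continuity of fibrewise tensor products of C\*-bundles. Kaniuth [9] showed that the tensor product of two quasi-standard algebras is quasi-standard when one factor is exact; see also Archbold [1]. Blanchard [4] gave a particular example in which the continuity in (d) fails.

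McConnell's contribution is the converse direction for every non-exact $B$. His proof, the only one I know, has three stages.

1. It modifies a bundle supplied by [10, Proposition 4.2] and analyses it with Archbold's continuity criterion [1].
2. It makes the fibres simple by Blanchard's embedding theorem [5, Corollary 4.7]. That theorem rests on continuous fields of faithful states, continuity of reduced amalgamated free products, and simplicity theorems for free products.
3. It transfers the discontinuity to ideal spaces, using Lazar's extension theorem [11] and the general description of $\operatorname{Glimm}(A\otimes B)$ in [13].

### What is new

The contribution of this paper is the proof, which uses none of the results just listed. There are two main simplifications. The embedding theorem is replaced by the identity $uav=\frac12\|a\|1$ in the Calkin algebra (Lemma 3). The third stage is replaced by a single compactness argument that gives all four converses at once (Proposition 5).

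The converse direction thus needs only basic C\*-algebra theory. The forward direction uses Kirchberg's theorem that exact algebras are locally reflexive, as the earlier proof does. This is fact (F4) below, and I do not reprove it.

Several devices are borrowed. The compression argument in Lemma 2 follows ideas of Kirchberg and Pisier [14, §§1–2]. Passing to a subsequence to obtain a continuous field goes back to [10, Lemma 4.1]. Alternating two kinds of fibre occurs in [4, 12]. The countable closure in Lemma 3 is the usual Löwenheim–Skolem argument; compare [3, II.8.5].

## 2. Standard facts

For ideals $I\subset A$ and $J\subset B$, put
$$\Phi(I,J)=\ker\big(A\otimes B\to (A/I)\otimes(B/J)\big),\qquad \Delta(I,J)=I\otimes B+A\otimes J .$$

**(F1)** For $a\in A$ and $\gamma>0$, the set $\{P:\|a+P\|>\gamma\}$ is open in $\operatorname{Prim}A$, and $\{P:\|a+P\|\ge\gamma\}$ is compact. The space $\operatorname{Prim}A$ is locally compact [8, §3.3].

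**(F2)** The map $\Phi:\operatorname{Prim}A\times\operatorname{Prim}B\to\operatorname{Prim}(A\otimes B)$ is continuous. It sends $\operatorname{hull}I\times\operatorname{hull}J$ onto a dense subset of $\operatorname{hull}\Phi(I,J)$, and
$$\|z+\Phi(I,J)\|=\sup\{\|z+\Phi(P,Q)\|:P\in\operatorname{hull}I,\ Q\in\operatorname{hull}J\}.$$

Indeed, $\Phi$ is induced by the weak\*-continuous operation of tensoring pure states, and the map from pure states to primitive ideals is a continuous open surjection [8, 3.4.11]. This gives continuity. For the rest, represent each of $A/I$ and $B/J$ faithfully as a direct sum of irreducible representations. The tensor product of these two representations is faithful.

**(F3)** Let $X$ be locally compact Hausdorff. A *$C_0(X)$-algebra* is a C\*-algebra $A$ with a nondegenerate \*-homomorphism from $C_0(X)$ to the centre of its multiplier algebra. Such structures correspond to continuous *base maps* $\varphi:\operatorname{Prim}A\to X$, through $fa+P=f(\varphi(P))(a+P)$. The ideal $I_x=C_0(X\setminus\{x\})A$ has hull $\varphi^{-1}(x)$. The algebra is *continuous* if all the functions $x\mapsto\|a+I_x\|$ are continuous. This holds if and only if $\varphi$ is open. See [16, Appendix C].

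Suppose also that $B$ is a $C_0(Y)$-algebra, with base map $\psi$ and ideals $J_y$. Then $(f\otimes g)(a\otimes b)=fa\otimes gb$ makes $A\otimes B$ a $C_0(X\times Y)$-algebra. Its base map $r$ satisfies
$$r\circ\Phi=\varphi\times\psi,\qquad r^{-1}(x,y)=\operatorname{hull}\Delta(I_x,J_y).\tag{1}$$
The first formula is immediate on elementary tensors. The second holds because the functions vanishing at $(x,y)$ form the closed span of those $f\otimes g$ with $f(x)=0$ or $g(y)=0$.

**(F4)** If $B$ is exact, then $\Phi(I,J)=\Delta(I,J)$ for all $A$, $I$ and $J$ [6, Proposition 2.17].

Here the kernel of $A\otimes B\to(A/I)\otimes B$ is $I\otimes B$ by definition. The kernel of $(A/I)\otimes B\to(A/I)\otimes(B/J)$ is $(A/I)\otimes J$ because exact algebras are locally reflexive [7, Chapter 9]. Fact (F4) is not used in Section 3.

## 3. The non-exact case

Assume throughout this section that $B$ is not exact. Let $\mathcal Q$ be the Calkin algebra. Every separable C\*-algebra embeds in $\mathcal Q$, by taking an infinite multiple of a faithful representation on $\ell^2$. Put $L=\ell^\infty(\mathcal Q)$, and let $q:L\to L/c_0(\mathcal Q)$ be the quotient map.

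**Lemma 2.** *There are $x_1,\dots,x_k\in L$, $b_1,\dots,b_k\in B$ and $\gamma>1$ such that*
$$\Big\|\sum_i x_i(n)\otimes b_i\Big\|>\gamma\quad\text{for all }n,\qquad \Big\|\sum_i q(x_i)\otimes b_i\Big\|\le1.\tag{2}$$

*Proof.* For some $C$ and $J$, the map $(C\otimes B)/(J\otimes B)\to(C/J)\otimes B$ is not isometric. By density and scaling, there are $c_1,\dots,c_k\in C$, $b_1,\dots,b_k\in B$ and $\gamma$ with
$$\Big\|\sum_i(c_i+J)\otimes b_i\Big\|<1<\gamma<\operatorname{dist}\Big(\sum_i c_i\otimes b_i,\ J\otimes B\Big).$$
Represent $C^*(b_1,\dots,b_k)$ faithfully on $\ell^2$, and let $b_i^{[m]}\in M_m$ be the upper left corner of $b_i$. For elements $y_i$ of any C\*-algebra, the definition of the spatial norm gives
$$\Big\|\sum_i y_i\otimes b_i^{[m]}\Big\|\ \nearrow\ \Big\|\sum_i y_i\otimes b_i\Big\|\qquad(m\to\infty).\tag{3}$$

Let $(e_\lambda)$ be an approximate unit of $J$. Since $M_n(C)/M_n(J)=M_n(C/J)$,
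$$\lim_\lambda\Big\|\sum_i c_i(1-e_\lambda)\otimes b_i^{[n]}\Big\|=\Big\|\sum_i(c_i+J)\otimes b_i^{[n]}\Big\|<1 .$$
Choose $\lambda_n$ so that the elements $x_i(n)=c_i(1-e_{\lambda_n})$ satisfy $\|\sum_i x_i(n)\otimes b_i^{[n]}\|<1$. The first inequality in (2) holds because $x_i(n)-c_i\in J$.

Embed the separable C\*-algebra generated by all the $x_i(n)$ in $\mathcal Q$. This preserves minimal tensor norms and makes each $x_i$ an element of $L$. For fixed $m$, monotonicity in (3) gives
$$\Big\|\sum_i q(x_i)\otimes b_i^{[m]}\Big\|=\limsup_n\Big\|\sum_i x_i(n)\otimes b_i^{[m]}\Big\|\le1 .$$
Now let $m\to\infty$. ∎

Both inequalities in (2) survive passage to a subsequence of the coordinates, since this operation induces a \*-homomorphism on $L/c_0(\mathcal Q)$.

**Lemma 3.** *After passing to a subsequence of the coordinates, $x_1,\dots,x_k$ lie in a separable unital C\*-algebra $D\subset L$ such that $\|d(n)\|\to\|q(d)\|$ for all $d\in D$, and the algebras $q(D)$ and $D(n)=\{d(n):d\in D\}$ are all simple.*

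*Proof.* For each $a\in\mathcal Q$ there are contractions $u,v\in\mathcal Q$ with $uav=\frac12\|a\|1$. To see this, suppose $a\neq0$ and lift it to an operator $T$. The spectral subspace of $|T|$ for $[\|a\|/2,\infty)$ is infinite-dimensional, so there is an isometry $V$ onto it. Then $TV$ is bounded below by $\|a\|/2$, so it has a left inverse $W$ of norm at most $2/\|a\|$. Take $u$ and $v$ to be the images of $\frac12\|a\|W$ and $V$.

For each $d\in L$ we can therefore choose contractions $u_d,v_d\in L$ with
$$u_d(n)\,d(n)\,v_d(n)=\tfrac12\|d(n)\|1\qquad(n\in\mathbb N).$$
Let $D_0$ be the smallest \*-algebra over $\mathbb Q+i\mathbb Q$ that contains $1,x_1,\dots,x_k$ and is closed under $d\mapsto u_d$ and $d\mapsto v_d$. It is countable. By a diagonal argument, restrict to a subsequence of the coordinates along which $\|d(n)\|$ converges for every $d\in D_0$. Let $D$ be the closure of the restricted algebra $D_0$. Then $\|d(n)\|\to\|q(d)\|$ for all $d\in D$.

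Let $\pi$ be either $q$ or a coordinate evaluation. For $d\in D_0$ we have
$$\pi(u_d)\pi(d)\pi(v_d)=\tfrac12\|\pi(d)\|1 .$$
If $I$ is a proper ideal of $\pi(D)$, it follows that $\|a+I\|\ge\frac12\|a\|$ for all $a\in\pi(D_0)$, and hence for all $a\in\pi(D)$. Thus $I=0$. ∎

**Proposition 4.** *There are a separable unital C\*-algebra $A$ with $\operatorname{Prim}A=\{P_n:n\in\hat{\mathbb N}\}\cong\hat{\mathbb N}$, a number $\gamma>1$, and an element $t=\sum_{i=1}^k a_i\otimes b_i\in A\odot B$ whose images $t_n\in(A/P_n)\otimes B$ satisfy*
$$\|t_n\|>\gamma\quad(n\text{ odd}),\qquad\|t_n\|\le1\quad(n\text{ even or }n=\infty).$$

*Proof.* For $d\in D$ put
$$\pi_{2n-1}(d)=d(n),\qquad\pi_{2n}(d)=\pi_\infty(d)=q(d).$$
By Lemma 3, each $A_n=\pi_n(D)$ is simple, and $\|\pi_n(d)\|\to\|\pi_\infty(d)\|$. Let $\pi=(\pi_n)_{n\in\mathbb N}$ and define
$$A=\pi(D)+\bigoplus_{n\in\mathbb N}A_n\ \subset\ \prod_{n\in\mathbb N}A_n ,$$
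where $\bigoplus$ is the $c_0$-sum. As the sum of a C\*-subalgebra and an ideal, $A$ is a C\*-algebra. It is separable and unital. The convergence of norms identifies $A/\bigoplus A_n$ with $A_\infty$, and shows that $\|a(n)\|\to\|a(\infty)\|$ for $a\in A$, where $a(n)$ is the image of $a$ in $A_n$.

The primitive ideals of $A$ are therefore the kernels $P_n$ of the maps $a\mapsto a(n)$, for $n\in\hat{\mathbb N}$. For finite $n$, the point $P_n$ is open and closed because $A=A_n\oplus P_n$. Also $P_n\to P_\infty$, because $a(\infty)\ne0$ forces $a(n)\neq0$ for large $n$. Hence $\operatorname{Prim}A\cong\hat{\mathbb N}$. Finally, take $a_i=\pi(x_i)$ and apply (2). ∎

The algebra $A$ is quasi-standard, and it is a continuous $C(\hat{\mathbb N})$-algebra. So it is an admissible test algebra in every part of Theorem 1.

Let $p:\operatorname{Prim}(A\otimes B)\to\hat{\mathbb N}$ be the base map from (1), with $Y$ a point. Thus $p^{-1}(n)=\operatorname{hull}(P_n\otimes B)$. For finite $n$ this is $\operatorname{Prim}(A_n\otimes B)$, since $A=A_n\oplus P_n$.

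**Proposition 5.** *Let $h$ be a continuous map from $\operatorname{Prim}(A\otimes B)$ to a Hausdorff space such that $h(R)=h(R')$ implies $p(R)=p(R')$. Then $h$ is not open.*

*Proof.* The set $U=\{R:\|t+R\|>1\}$ is open, and it misses $p^{-1}(n)$ for every even $n$.

For odd $n$, (F2) gives $Q_n\in\operatorname{Prim}B$ such that $R_n=\Phi(P_n,Q_n)$ satisfies
$$\gamma\le\|t+R_n\|\le\sum_{i=1}^k\|a_i\|\,\|b_i+Q_n\| .$$
Thus the $R_n$ lie in $\{R:\|t+R\|\ge\gamma\}\subset U$, and the $Q_n$ lie in $\bigcup_i\{Q:\|a_i\|\,\|b_i+Q\|\ge\gamma/k\}$. Both sets are compact by (F1). Along a subnet, therefore, $R_n\to R\in U$ and $Q_n\to Q\in\operatorname{Prim}B$. Since $\Phi$ is continuous and limits in the target of $h$ are unique,
$$h(R)=h(\Phi(P_\infty,Q))=\lim_{m\to\infty}h(\Phi(P_{2m},Q)).$$
But $\Phi(P_{2m},Q)\in p^{-1}(2m)$, so the hypothesis on $h$ gives $h(\Phi(P_{2m},Q))\notin h(U)$. Hence $h(U)$ is not a neighbourhood of its point $h(R)$. ∎

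**Proof of Theorem 1 for non-exact $B$.** Apply Proposition 5 three times.

- Take $h=\rho_{A\otimes B}$. This is allowed because the functions $f\circ p$, with $f\in C(\hat{\mathbb N})$, separate the fibres of $p$. So $\rho_{A\otimes B}$ is not open, and $A\otimes B$ is not quasi-standard. This settles (a) and (b).
- If $\operatorname{Prim}(A\otimes B)$ were Hausdorff, we could take $h$ to be the identity, which is open. This settles (c).
- Take $h=r:\operatorname{Prim}(A\otimes B)\to\hat{\mathbb N}\times Y$, whose first coordinate is $p$ by (1). Then $r$ is not open, which settles (d) by (F3). ∎

## 4. The exact case

Let $B$ be exact and $A$ arbitrary. Let $\varphi$, $\psi$ and $r$ be base maps as in (F3), and write $F_{x,y}=\varphi^{-1}(x)\times\psi^{-1}(y)$. By (1), (F4) and (F2),
$$\Phi(F_{x,y})\ \text{ is dense in }\ r^{-1}(x,y)=\operatorname{Prim}\big((A/I_x)\otimes(B/J_y)\big).\tag{4}$$

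**(d)** By (1) and (4), $r(U)=(\varphi\times\psi)(\Phi^{-1}(U))$ for every open set $U$. So $r$ is open whenever $\varphi$ and $\psi$ are.

**(b)** Take $\varphi=\rho_A$ and $\psi=\rho_B$. Their targets $X$ and $Y$ are locally compact, being continuous open images of locally compact spaces. By (d), $r$ is a continuous open surjection.

Let $f$ be a bounded continuous function on $\operatorname{Prim}(A\otimes B)$. Varying one coordinate at a time shows that $f\circ\Phi$ is constant on each $F_{x,y}$. By (4), $f$ is constant on each fibre of $r$. Hence $f=g\circ r$ for a bounded function $g$, which is continuous because $r$ is a quotient map. Conversely, $g\circ r$ is bounded and continuous whenever $g$ is. Since $X\times Y$ is completely regular, this identifies $\rho_{A\otimes B}$ with the open map $r$.

**(a)** By (b), it remains to show that the Glimm ideals are primal. Let $U_1,\dots,U_m$ be open sets that each meet $r^{-1}(x,y)$. By (4), each $\Phi^{-1}(U_j)$ contains an open rectangle $V_j\times W_j$ meeting $F_{x,y}$. The Glimm ideals of $A$ and $B$ are primal, so there are $P\in\bigcap_jV_j$ and $Q\in\bigcap_jW_j$. Then $\Phi(P,Q)\in\bigcap_jU_j$.

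**(c)** Take $\varphi$ and $\psi$ to be the identity maps, so that $A/I_x$ and $B/J_y$ are simple. The minimal tensor product of simple C\*-algebras is simple [15, Corollary IV.4.21]. By (4), $r$ is then a continuous injection into a Hausdorff space, so its domain is Hausdorff.

This completes the proof of Theorem 1. ∎

## 5. Two companion results

The same arguments also recover two further theorems of [12].

**Corollary 6** ([12, Theorem 6.3]). *The following are equivalent:*

1. *$B$ is exact.*
2. *For every $A$, $\Phi=\Delta$ on pairs of Glimm ideals of $A$ and $B$.*
3. *For every $A$, $\Phi=\Delta$ on pairs of minimal primal ideals of $A$ and $B$.*

*Proof.* If $B$ is exact, use (F4). Otherwise take $A$, $t$ and $R$ from the proof of Proposition 5. Continuity of $p$ gives $p(R)=\infty$, so $P_\infty\otimes B\subset R$. Let $J=\{b:1\otimes b\in R\}$. For every ideal $H\subset J$ we have $\Delta(P_\infty,H)\subset R$, and therefore
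$$\|t+\Delta(P_\infty,H)\|\ge\|t+R\|>1\ge\|t_\infty\|\ge\|t+\Phi(P_\infty,H)\| .$$

Since $R$ is prime, $J$ is prime and hence primal. By Zorn's lemma it contains a minimal primal ideal. It also contains a Glimm ideal, since continuous functions are constant on the hull of a primal ideal. Either may serve as $H$. Finally, $P_\infty$ is both Glimm and minimal primal, because $\operatorname{Prim}A$ is compact Hausdorff. ∎

**Corollary 7** ([12, Theorem 4.4]). *If $B$ is not exact, there is a von Neumann algebra $M$ such that $M\otimes B$ is a continuous $C(\operatorname{Glimm}M)$-algebra, while the bundle with fibres $(M/I_\omega)\otimes B$ is discontinuous. If $B$ is also prime, then $M\otimes B$ is quasi-standard.*

*Proof.* Take $M=\ell^\infty(\mathcal B(\ell^2))$. Its centre is $\ell^\infty$, so $\operatorname{Glimm}M=\beta\mathbb N$. For $z\in M\otimes B$ and an ultrafilter $\omega$,
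$$\|z+I_\omega\otimes B\|=\inf_{S\in\omega}\|1_Sz\|=\inf_{S\in\omega}\sup_{n\in S}\|z(n)\|=\lim_{n\to\omega}\|z(n)\| .$$
This is continuous in $\omega$, so the base map $p$ is open. Taking $z=1\otimes b$ shows that $p$ is onto.

Lemma 2 holds with $\mathcal B(\ell^2)$ in place of $\mathcal Q$, by the same proof. It gives a tensor whose norm in $(M/I_\omega)\otimes B$ exceeds $\gamma$ on the dense set $\mathbb N$ and is at most $1$ on $\beta\mathbb N\setminus\mathbb N$. So the fibrewise bundle is discontinuous.

If $B$ is prime, then so is $\mathcal B(\ell^2)\otimes B$ by (F2), since a product of irreducible spaces is irreducible. Suppose open sets $U_1,\dots,U_m$ each meet $p^{-1}(\omega)$. The nonempty open set $\bigcap_jp(U_j)$ contains an integer $n$. The $U_j$ all meet the irreducible set $p^{-1}(n)$, so they have a common point. Thus each fibre of $p$ is the hull of a primal ideal, and continuous functions are constant on it. As in Section 4(b), $p$ is identified with $\rho_{M\otimes B}$. Hence $M\otimes B$ is quasi-standard. ∎
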